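\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,times}

\def\C{{\mathbb C}}
\def\dbar{\bar\partial}
\def\cO{{\cal O}}
\def\cI{{\cal I}}
\def\cJ{{\cal J}}
\def\cE{{\cal E}}
\def\cA{{\cal A}}
\def\cK{{\cal K}}
\def\cR{{\cal R}}
\def\cF{{\cal F}}
\def\om{\omega_V^{\circ}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}

\begin{document}

\title{A short proof of the Henkin--Polyakov theorem on the complex Radon transform on subvarieties of $\C P^n$.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Henkin and Polyakov described the kernels and images of the complex Radon and Fantappi\'e transforms on a locally complete intersection, possibly nonreduced, in a linearly concave domain of $\C P^n$. We give a short proof of their theorem. The Radon transform is treated by two telescoping series of currents, and the Fantappi\'e transform by replacing the cycle in Leray's formula with a sphere.
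\end{abstract}

\section{Introduction.}

This article concerns the correspondence between $\dbar$-cohomology classes on a projective variety in a linearly concave domain and holomorphic solutions, in the dual domain, of the differential equations attached to the variety.

The subject goes back to Martineau's work on analytic functionals \cite{Mar}, which Gindikin and Henkin \cite{GH} recast as a theorem on the Radon transform of $\dbar$-cohomology. It was developed in \cite{HP1}, \cite{B}, \cite{DSc}. Henkin \cite{He} found the kernel and image of the transform for a connected smooth variety, and Fabre \cite{F} studied the transform of residual currents. Henkin and Polyakov \cite{HP2} then treated all locally complete intersections, and in \cite{HP3} added explicit inversion formulas for complete intersections. Our aim is a short proof of the main theorem of \cite{HP2}. We first recall the objects in its statement.

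Let $n\geq 2$. We identify $\xi\in(\C P^n)^*$ with the hyperplane on which $\langle\xi\cdot z\rangle=\sum_{j=0}^n\xi_jz_j$ vanishes. For a domain $D\subset\C P^n$ we put $G=\C P^n\setminus D$ and write $D^*$ for the open set of hyperplanes contained in $D$. Throughout, $D$ is {\it linearly concave}: there is a continuous map $\eta:D\to D^*$ such that $z\in\eta(z)$. The holomorphic functions and $1$-forms on $D^*$ form the spaces $H^0(D^*)$ and $H^{(1,0)}(D^*)$. We identify them with their pull-backs to the cone over $D^*$ in $\C^{n+1}\setminus\{0\}$.

Let $\cI\subset\cO$ be the sheaf of ideals generated by homogeneous polynomials $P_1,\dots,P_r$ of positive degrees, and let $V$ be their zero set, with structure sheaf $\cO_V=\cO/\cI$. We assume that $V$ is a {\it locally complete intersection} of pure dimension $n-m$. Thus $V$ is covered by finitely many open sets $U_\alpha$, on each of which $\cI$ is generated by an $m$-tuple ${\bf F}^{(\alpha)}$. Near the points of $V\cap U_\alpha\cap U_\beta$ we have ${\bf F}^{(\alpha)}=A_{\alpha\beta}{\bf F}^{(\beta)}$ with invertible holomorphic matrices $A_{\alpha\beta}$. Sections of the {\it dualizing bundle} $\om$ are families of holomorphic $n$-forms $\Phi_\alpha$, taken modulo $\cI$, such that
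\begin{equation}\label{Gluing}
\Phi_\alpha\equiv\det A_{\alpha\beta}\cdot\Phi_\beta .
\end{equation}
We write $\cE$ for the sheaf of smooth functions, and
$$R({\bf F})=\dbar\frac1{F_1}\wedge\dots\wedge\dbar\frac1{F_m}$$
for the Coleff--Herrera current \cite{CH}, the limit of integrals over the tubes $\{|F_k|=\epsilon_k\}_{k=1}^m$ along an admissible path.

\begin{definition}\label{Residual} (Residual Cohomology)
A current $\phi$ of type $(n,m+q)$ on an open set $U\subset\C P^n$, supported in $V_U=V\cap U$, is residual if $\phi=\Phi_\alpha\wedge R({\bf F}^{(\alpha)})$ on $U\cap U_\alpha$, where the $\Phi_\alpha$ are smooth $(n,q)$-forms satisfying \eqref{Gluing} modulo $\cI\cE$. It is a closed residual current if, in addition, one can take $\dbar\Phi_\alpha\equiv0$ modulo $\cI\cE$. The space $H^{(0,q)}(V_U,\om)$ consists of the closed residual currents modulo the currents $\dbar\psi$ with $\psi$ residual.
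\end{definition}

\begin{definition} (Radon and Fantappi\'e Transforms)
For a closed residual current $\phi$ of type $(n,n-1)$ on $D$, put
\begin{equation}\label{Radon}
\cR_V[\phi](\xi)=\frac1{(2\pi i)^{m+1}}\sum_{j=0}^n\left(\int_D z_j\,\dbar\frac1{\langle\xi\cdot z\rangle}\wedge\phi\right)d\xi_j .
\end{equation}
Here $\xi$ runs over the dense open set of hyperplanes in $D^*$ that contain no component of $V$, and the product is a Coleff--Herrera product. For a continuous functional $\mu$ on $H^0(G,\cO_V)=\varinjlim_{U\supset G}H^0(U,\cO_V)$, put
\begin{equation}\label{Fantappie}
\cF_V[\mu](\xi)=\sum_{j=0}^n\mu\left(\frac{z_j}{\langle\xi\cdot z\rangle}\right)d\xi_j .
\end{equation}
\end{definition}

The form \eqref{Fantappie} lives on the cone over $D^*$. It is invariant under dilations, and its value on the vector field $\sum\xi_j\,\partial/\partial\xi_j$ is $\mu(1)$. It is therefore a form on $D^*$ exactly when $\mu(1)=0$. By ${\rm Image}\,\cF_V$ we mean the space of those transforms that are forms on $D^*$.

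\begin{theorem}\label{Main} {\rm(Henkin--Polyakov \cite[Theorem 2]{HP2})}
Formula \eqref{Radon} induces a continuous operator
$$\cR_V:H^{(0,n-m-1)}(V_D,\om)\to H^{(1,0)}(D^*),$$
and \eqref{Fantappie} is a continuous operator from $H^0(G,\cO_V)'$ to holomorphic $1$-forms. Moreover:
\begin{itemize}
\item[(i)] $\cF_V$ is injective. The kernel of $\cR_V$ is finite-dimensional and equals the image of the restriction map $H^{(0,n-m-1)}(V,\om)\to H^{(0,n-m-1)}(V_D,\om)$.
\item[(ii)] The images are
\begin{align*}
{\rm Image}\,\cF_V&=\left\{dg:\ g\in H^0(D^*),\ \ P_k(\partial/\partial\xi)\,g=0\ \text{ for } k=1,\dots,r\right\},\\
{\rm Image}\,\cR_V&=\left\{\cF_V[\mu]:\ \mu\ \text{vanishes on}\ H^0(\C P^n,\cO_V)\right\}.
\end{align*}
\item[(iii)] If $\dim H^0(V,\cO_V)=1$, the two images coincide.
\item[(iv)] For a closed residual current $\phi$ let $\mu(h)=\int_{bD_\delta}h\phi$, where $D_\delta\Subset D$ is smoothly bounded and so large that $h\in H^0(G,\cO_V)$ is defined near its complement. Then $\cR_V[\phi]=(2\pi i)^{-m-1}\cF_V[\mu]$.
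\end{itemize}
\end{theorem}

\noindent{\bf Remarks.}
\begin{itemize}
\item
The condition $\mu(1)=0$ is not written in \cite{HP2}, but (ii) and (iii) require it. Evaluation at $p\in V\cap G$ has the transform $d\log\langle\xi\cdot p\rangle$, which is not a form on $D^*$. An arbitrary transform is the sum of an element of ${\rm Image}\,\cF_V$ and a multiple of this one. We prove continuity and injectivity on the whole dual space.
\item
In (iv) the current $h\phi$ is $d$-closed near $bD_\delta$. Its integral over this cycle is its period, the integral of any cohomologous smooth form. Equivalently, one smooths the characteristic function of $D_\delta$, as is done in \cite{HP2}. We fix orientations by writing $\dbar(1/\langle\xi\cdot z\rangle)$ first in \eqref{Radon}. The definition in \cite{HP2} prints the inverse determinant in \eqref{Gluing}; our exponent is the one given by the transformation law, there and in Lemma~\ref{Transformation} below.
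\end{itemize}

The proof in \cite{HP2} is the only one we know in this generality. It constructs a smooth linearly concave exhaustion of $D$ and computes with limits of integrals over tubes. It also quotes the fibered residue formula, the Gindikin--Henkin isomorphism, Znamenskii's theorem \cite{Z}, the generalized Martineau inversion formula, Serre--Malgrange duality, the Dickenstein--Sessa theorem \cite{DS}, and Grothendieck duality. We quote none of these. Apart from textbook results (Dolbeault's lemma, Theorem B, Cartan--Serre finiteness), we use three general tools on which \cite{HP2} also rests. They are the basic rules for Coleff--Herrera currents, Malgrange's theorem on ideals of smooth functions, and Leray's formula, stated below as (A), (B) and (C).

Two observations make the proof short. First, a series of currents whose supports shrink to $G$ is locally finite in $D$. Both the kernel and the image of $\cR_V$ come from such series, with no estimates and no extension of currents beyond $D$. Second, the graph of $\eta$ over a hypersurface surrounding $G$ is homologous to a round sphere. This shows that $D^*$ is connected, and reduces the inversion of $\cF_V$ to a comparison of Taylor coefficients.

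Several ideas are borrowed. The boundary functional and the use of currents annihilated by $\cI$ come from \cite{HP2}. Proposition~\ref{Duality} is the duality argument of Serre \cite{S} and Malgrange. Lemma~\ref{Transformation} and the local statement in Proposition~\ref{Comparison} are known from the work of Dickenstein and Sessa (see \cite{DS}, \cite{A2}); we include direct proofs. The telescoping series are an instance of the classical Mittag-Leffler procedure. The functional \eqref{Inverse} is a form of the inversion formula of Martineau and Gindikin--Henkin, and the use of Leray's formula in this duality is classical (see \cite{A1}, \cite{APS}).

Sections~\ref{Currents} and \ref{Domains} contain the facts we need about currents and about $D$, including continuity and (iv). Section~\ref{Kernels} proves (i), and Section~\ref{Images} proves (ii) and (iii).

\section{Properties of residual currents.}\label{Currents}

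In this section we identify residual cohomology with the cohomology of all currents annihilated by $\cI$, and express $\cR_V$ through $\cF_V$. We use the following two results.

\medskip\noindent
{\bf (A)} (\cite{CH}; for this form see \cite[Theorem 1 and \S3]{BS}, \cite[\S2]{LS}.) {\it Let $F_1,\dots,F_p$ be a regular sequence at a point, and put $R_j=R(F_1,\dots,F_j)$, $R_0=1$. The current $R_j$ is alternating in $F_1,\dots,F_j$ and is annihilated by these functions and by their conjugates. Let $\kappa$ be a smooth increasing function on $[0,\infty)$, equal to $0$ near $0$ and to $1$ near $\infty$, and let $v>0$ be smooth. Then the limit
$$\frac1{F_j}R_{j-1}=\lim_{\epsilon\to0}\frac{\kappa(v|F_j|^2/\epsilon)}{F_j}\,R_{j-1}$$
exists and is independent of $v$. Its product with $F_j$ is $R_{j-1}$, and its $\dbar$ is $\dbar(1/F_j)\wedge R_{j-1}=(-1)^{j-1}R_j$.}

\medskip\noindent
{\bf (B)} (\cite[Ch.~VI, \S1]{Mal}.) {\it The sheaf $\cE$ is flat over $\cO$. For a coherent ideal $\cJ$ on an open set $U$, the sections of $\cJ\cE$ form a closed subspace of $\cE(U)$.}

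\medskip
Put $\cA^q_\cJ=\cE^{(0,q)}/\cJ\cE^{(0,q)}$, and let $\cK^q_\cJ$ be the sheaf of $(n,q)$-currents annihilated by $\cJ$. These are $\dbar$-complexes of fine sheaves. By (B), $\cA^q_\cJ(U)$ is a Fr\'echet space. Its dual is the space of compactly supported sections of $\cK^{n-q}_\cJ$ over $U$, and the transpose of $\dbar$ is $\pm\dbar$. When $\cJ=\cI$ we omit the subscript and write $\cK^q_c(U)$ for the compactly supported sections. Currents in $\cK^q$ can be multiplied by sections of $\cO_V$.

The Dolbeault resolution of $\cO$ is a finite exact complex of flat modules, so tensor products preserve its exactness. Hence $\cA^\bullet$ is a resolution of $\cO_V$, and $\cA^\bullet\otimes\om$ is a resolution of $\om$. Recall also that an exact sequence $E_1\to E_2\to E_3$ of Fr\'echet spaces has an exact transpose if the second map has closed range (open mapping and Hahn--Banach theorems).

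\begin{proposition}\label{Duality}
Let $U$ be $\C P^n$ or a Stein open subset of it.
\begin{itemize}
\item[(a)] Every continuous functional on $H^0(U,\cO_V)$ has the form $h\mapsto\int h\nu$ with $\nu\in\cK^n_c(U)$. If $\nu$ gives the zero functional, then $\nu\in\dbar\cK_c^{n-1}(U)$.
\item[(b)] If $U$ is Stein, every $\dbar$-closed element of $\cK^{n-1}_c(U)$ lies in $\dbar\cK^{n-2}_c(U)$.
\end{itemize}
\end{proposition}

\noindent{\bf Proof.} For Stein $U$, Theorem B shows that the sequence of Fr\'echet spaces
$$0\to H^0(U,\cO_V)\to\cA^0(U)\to\cA^1(U)\to\cA^2(U)\to\cdots$$
is exact. Its transpose is then exact, which gives (a) and (b). For $U=\C P^n$ the sequence is exact up to $\cA^0(U)$, and $\dbar\cA^0(U)$ is closed because $H^1(\C P^n,\cO_V)$ is finite-dimensional. This gives (a).\qed

\medskip
The next lemma shows that every family satisfying \eqref{Gluing} defines a current.

\begin{lemma}\label{Transformation}
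If ${\bf F}=(F_1,\dots,F_m)$ is a regular sequence at $x$ and $A\in GL_m(\cO_x)$, then $R({\bf F})=\det A\cdot R(A{\bf F})$.
\end{lemma}

\noindent{\bf Proof.} The claim holds for permutations. By Gaussian elimination over the local ring $\cO_x$, it remains to replace $F_m$ by $aF_m$ with $a$ a unit, or by $F_m+aF_i$ with $i<m$. In the first case apply (A) with $v=|a|^2$. In the second, put $\psi(t)=\kappa(|t|^2/\epsilon)/t$. By Taylor's formula, $\psi(F_m+aF_i)-\psi(F_m)$ lies in $F_i\cE+\bar F_i\cE$, so it annihilates $R_{m-1}$. Let $\epsilon\to0$ and apply $\dbar$.\qed

\begin{proposition}\label{Comparison}
For every open $U\subset\C P^n$ the natural maps
$$H^q(V_U,\om)\to H^{(0,q)}(V_U,\om)\to H^{m+q}(\cK^\bullet(U))$$
are isomorphisms. Here the first space is sheaf cohomology.
\end{proposition}

\noindent{\bf Proof.} By Lemma~\ref{Transformation}, the rule $\{\Phi_\alpha\}\mapsto\Phi_\alpha\wedge R({\bf F}^{(\alpha)})$ is a map of complexes $\cA^\bullet\otimes\om\to\cK^{m+\bullet}$. It induces the first arrow, which is onto by Definition~\ref{Residual}. So it suffices to prove that the composite is bijective. Both complexes are finite and consist of fine sheaves, so we need only compare the cohomology of their stalks at a point $x\in V$.

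Let $F_1,\dots,F_m$ generate $\cI_x$. They form a regular sequence, since $V$ has codimension $m$. Let $\cJ_j=(F_1,\dots,F_j)$, let $K_j$ be the stalk of $\cK^\bullet_{\cJ_j}$ at $x$, and let $\tau$ be a nonvanishing holomorphic $n$-form near $x$. We claim:

\smallskip
{\it The complex $K_j$ has cohomology only in degree $j$, and $H^j(K_j)$ is the free $\cO_x/\cJ_j$-module generated by $\tau\wedge R_j$.}
\smallskip

\noindent The case $j=m$ is what we need, and $j=0$ is Dolbeault's lemma for currents. Assume the claim for $j-1$. On a small ball $B$ about $x$, multiplication by $F_j$ is injective on $\cO/\cJ_{j-1}$. By flatness the sequences
$$0\to\cA^q_{\cJ_{j-1}}(B)\stackrel{F_j}{\longrightarrow}\cA^q_{\cJ_{j-1}}(B)\to\cA^q_{\cJ_j}(B)\to0$$
are exact. Transposing and taking germs, we get an exact sequence of complexes
$$0\to K_j\to K_{j-1}\stackrel{F_j}{\longrightarrow}K_{j-1}\to0 .$$
Since $F_j$ is injective on $H^{j-1}(K_{j-1})\cong\cO_x/\cJ_{j-1}$, the long exact sequence shows that the only cohomology of $K_j$ is $H^j(K_j)\cong\cO_x/\cJ_j$. Its generator is the image of $\tau\wedge R_{j-1}$ under the connecting map, which divides by $F_j$ and applies $\dbar$. By (A) this image is $\pm\tau\wedge R_j$.\qed

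\medskip
We may now work with arbitrary $\dbar$-closed currents $\phi\in\cK^{n-1}(D)$. Let $U\supset G$ be open and $h\in H^0(U,\cO_V)$. Choose a {\it cut-off}, that is, a smooth function $\chi$ with compact support in $U$ that equals $1$ near $G$, and put
\begin{equation}\label{Boundary}
\mu_\phi(h)=\int h\,\dbar\chi\wedge\phi .
\end{equation}
Two cut-offs differ by a function with compact support in $U\cap D$, where $h\phi$ is closed. So \eqref{Boundary} is independent of $\chi$ and defines $\mu_\phi\in H^0(G,\cO_V)'$.

\begin{proposition}\label{Coincidence}
The functional $\mu_\phi$ vanishes on $H^0(\C P^n,\cO_V)$. It is zero if $\phi\in\dbar\cK^{n-2}(D)$, or if $\phi$ extends to a closed element of $\cK^{n-1}(\C P^n)$. For a closed residual current $\phi$, it is the functional in (iv), and
\begin{equation}\label{RF}
\cR_V[\phi]=(2\pi i)^{-m-1}\cF_V[\mu_\phi].
\end{equation}
\end{proposition}

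\noindent{\bf Proof.} For a global section $h$ take $\chi\equiv1$. If $\phi=\dbar\psi$, the integrand in \eqref{Boundary} is $-\dbar(h\,\dbar\chi\wedge\psi)$. If $\phi$ extends, it is $\dbar(\chi h\phi)$. In both cases the integral vanishes.

To compare with (iv), take $\chi=1$ near the complement of $D_\delta$, and a smooth closed form $\beta$ that is $d$-cohomologous to $h\phi$ on $U\cap D$. Then $\mu_\phi(h)=\int d\chi\wedge\beta=\int_{bD_\delta}\beta$ by Stokes' formula.

Finally, let $\xi\in D^*$ contain no component of $V$. Put $h=z_j/\langle\xi\cdot z\rangle$ and
$$\chi_\epsilon=\kappa\left(\frac{|\langle\xi\cdot z\rangle|^2}{\epsilon|z|^2}\right).$$
For small $\epsilon$ this is a cut-off in the complement of the hyperplane $\xi$, and the supports of the forms $\dbar\chi_\epsilon$ stay in a compact part of $D$. By (A), the $j$-th integral in \eqref{Radon} is the limit of $\int h\,\dbar\chi_\epsilon\wedge\phi$. Each of these integrals equals $\mu_\phi(h)$.\qed

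\medskip
This proves (iv). When $\xi$ stays in a compact part of the cone over $D^*$, the functions $z_j/\langle\xi\cdot z\rangle$ are holomorphic and uniformly bounded on one neighborhood of $G$. So functionals commute with differentiation and integration in $\xi$, the form $\cF_V[\mu]$ is holomorphic, and $\cF_V$ is continuous from the strong dual topology to that of locally uniform convergence.

By Proposition~\ref{Coincidence}, $\mu_\phi(1)=0$, so \eqref{RF} extends $\cR_V[\phi]$ to an element of $H^{(1,0)}(D^*)$. This element depends only on the class of $\phi$. For $\xi$ as above, its coefficients are values of $\phi$ on a bounded set of test forms. Thus $\cR_V$ is continuous for the strong topology of currents, hence for $C^\infty$ convergence of the forms $\Phi_\alpha$, and for the corresponding quotient topologies on cohomology.

\section{Properties of linearly concave domains.}\label{Domains}

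In this section we draw three consequences from the existence of $\eta$. If $G$ is empty, both transforms vanish and Theorem~\ref{Main} is obvious. Otherwise we choose linear coordinates in which $\{z_0=0\}\subset D$ and $(1:0:\dots:0)\in G$. Put
$$u=(z_1,\dots,z_n)/z_0,\qquad w=-(\xi_1,\dots,\xi_n)/\xi_0,\qquad u\cdot w=\sum u_jw_j .$$
Then $G$ is compact in $\C^n$, both $G$ and $D^*$ contain $0$, and
$$D^*=\{w\in\C^n:\ u\cdot w\neq1\ \text{for all}\ u\in G\},\qquad u\cdot\eta(u)=1\ \text{ on }\ \C^n\setminus G .$$

\begin{proposition}\label{Stein}
The compact $G$ has a basis of Stein neighborhoods $W_1\Supset W_2\Supset\cdots$ in $\C^n$.
\end{proposition}

\noindent{\bf Proof.} Let $U\supset G$ be open, and let $B\supset G$ be an open ball. For $a\in\bar B\setminus U$, the affine function $\ell_a(u)=1-u\cdot\eta(a)$ vanishes at $a$, while $|\ell_a|>c_a$ on $G$ for some $c_a>0$. Finitely many sets $\{|\ell_a|<c_a\}$ cover $\bar B\setminus U$. The intersection of $B$ with the corresponding Stein sets $\{|\ell_a|>c_a\}$ is a Stein neighborhood of $G$ inside $U$.\qed

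\medskip
Write $p_k(u)=P_k(1,u)$ and $\cO(G)=H^0(G,\cO)$. By Theorem B, the Fr\'echet space $H^0(W_j,\cO_V)$ is the quotient of $\cO(W_j)$ by $\sum p_k\cO(W_j)$. Therefore
\begin{equation}\label{Quotient}
H^0(G,\cO_V)'=\{\mu\in\cO(G)':\ p_1\mu=\dots=p_r\mu=0\}.
\end{equation}

On the quadric $\{u\cdot w=1\}\subset\C^{2n}$ consider the form
$$\sigma=(2\pi i)^{-n}\,\theta\wedge(d\theta)^{n-1},\qquad\theta=\sum w_j\,du_j .$$
It is holomorphic of top degree. Its holomorphic multiples are thus closed, and can be integrated over continuous cycles.

\medskip\noindent
{\bf (C)} (Leray \cite{L}.) {\it Let $\Omega\Subset\C^n$ be a smoothly bounded open set, and let $\Gamma$ be the graph of a continuous map $s:b\Omega\to\C^n$ with $u\cdot s(u)=1$. If $h$ is holomorphic near $\bar\Omega$, $a\in\Omega$, and $a\cdot s\neq1$ on $b\Omega$, then}
\begin{equation}\label{Leray}
h(a)=\int_\Gamma\frac{h(u)\,\sigma}{(1-a\cdot w)^n}.
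\end{equation}
The formula is usually stated for smooth $s$. A close smooth approximation $s'$, normalized as $s'/(u\cdot s')$, has a homotopic graph, so the continuous case follows.

\medskip
We use two cycles in $Q=\{(u,w)\in\C^n\times D^*:u\cdot w=1\}$. For a smoothly bounded neighborhood $\Omega\Subset\C^n$ of $G$, let $\Gamma_\Omega$ be the graph of $\eta$ over $b\Omega$. Fix $\varepsilon>0$ with $\{|w|\leq\varepsilon\}\subset D^*$, and let $\Sigma$ be the graph of $\bar u/|u|^2$ over the sphere $|u|=1/\varepsilon$.

\begin{proposition}\label{Sphere}
The cycles $\Gamma_\Omega$ and $\Sigma$ are homologous in $Q$, and $D^*$ is connected.
\end{proposition}

\noindent{\bf Proof.} The projection $Q\to D^*\setminus\{0\}$ has affine fibers and the section $u=\bar w/|w|^2$, so it is a homotopy equivalence. It maps $\Sigma$ homeomorphically onto the sphere $|w|=\varepsilon$. By excision, this sphere generates the kernel of
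$$H_{2n-1}(D^*\setminus\{0\})\to H_{2n-1}(D^*).$$
The projection of $\Gamma_\Omega$ is $\eta(b\Omega)$. It lies in this kernel because $b\Omega$ bounds the compact manifold $\C P^n\setminus\Omega\subset D$. Hence $\Gamma_\Omega$ is homologous to $k\Sigma$ for some integer $k$. Formula \eqref{Leray} with $h=1$, $a=0$ gives $\int_{\Gamma_\Omega}\sigma=\int_\Sigma\sigma=1$, so $k=1$.

Since $\int_{\Gamma_\Omega}\sigma\neq0$, the cycle $\eta(b\Omega)$ does not bound in $D^*\setminus\{0\}$. So $\eta$ takes the value $w=0$. Any hyperplane in $D^*$ could have been chosen as $\{z_0=0\}$. Thus $D^*=\eta(D)$, which is connected.\qed

\begin{proposition}\label{Winding}
For $a\in G$ and any loop $w(t)$ in $D^*$, the loop $1-a\cdot w(t)$ has winding number zero about the origin.
\end{proposition}

\noindent{\bf Proof.} We may assume that $a\neq0$ and, after a small perturbation, that $a\cdot w(t)\neq0$. The point $u(t)=a/(a\cdot w(t))$ lies on the hyperplane $w(t)$, hence in $D$. From $u\cdot\eta(u)=1$ we get $a\cdot\eta(u(t))=a\cdot w(t)$. Since $1-a\cdot\eta$ has no zeros on $D$, it suffices to contract the loop $u(t)$ in $D$.

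Take $b\in\C^n\setminus\C a$ and put $v(t)=b-(b\cdot w(t))\,u(t)$. Then $v(t)\neq0$ and $v(t)\cdot w(t)=0$. The points $u(t)+\lambda v(t)$, $0\leq\lambda\leq\infty$, stay on the hyperplane $w(t)$. They move the loop into $\{z_0=0\}$, which is simply connected and contained in $D$.\qed

\section{Kernels of $\cF_V$ and $\cR_V$.}\label{Kernels}

In this section we prove statement (i), beginning with the Fantappi\'e transform.

\begin{proposition}\label{FKernel}
Let $\mu\in\cO(G)'$ and let $l\geq1$ be an integer. If $\mu\big((1-u\cdot w)^{-l}\big)=0$ for all $w\in D^*$, then $\mu=0$. In particular, $\cF_V$ is injective.
\end{proposition}

\noindent{\bf Proof.} Expanding at $w=0$, we see that $\mu$ vanishes on polynomials. So the function $\hat\mu(w)=\mu\big((1-u\cdot w)^{-n}\big)$ vanishes near $0$, and hence on the connected set $D^*$. Given $h\in\cO(G)$, choose $\Omega$ so that $h$ is holomorphic near $\bar\Omega$. Since $\eta(b\Omega)$ is compact in $D^*$, formula \eqref{Leray} with $\Gamma=\Gamma_\Omega$ holds for all $a$ near $G$. Applying $\mu$ in the variable $a$ gives
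$$\mu(h)=\int_{\Gamma_\Omega}h(u)\hat\mu(w)\,\sigma=0 .$$
The case $l=1$ applies to the coefficient of $d\xi_0$ in \eqref{Fantappie}.\qed

\medskip
By \eqref{RF}, the kernel of $\cR_V$ therefore consists of the classes with $\mu_\phi=0$. From now on $\chi_j$ is a cut-off in $W_j$ that equals $1$ near $\overline W_{j+1}$.

\begin{proposition}\label{RKernel}
Let $\phi\in\cK^{n-1}(D)$ be closed, with $\mu_\phi=0$. Then there is a closed $\phi_1\in\cK^{n-1}(\C P^n)$ such that $\phi-\phi_1\in\dbar\cK^{n-2}(D)$.
\end{proposition}

\noindent{\bf Proof.} By Proposition~\ref{Duality}(a), $\dbar\chi_j\wedge\phi=\dbar\beta_j$ with $\beta_j\in\cK^{n-1}_c(W_j)$. The current
$$\phi_j=(1-\chi_j)\phi+\beta_j$$
is closed on $\C P^n$ and equals $\phi$ outside a compact part of $W_j$. By Proposition~\ref{Duality}(b), $\phi_{j+1}-\phi_j=\dbar\gamma_j$ with $\gamma_j\in\cK^{n-2}_c(W_j)$. A compact subset of $D$ meets only finitely many $W_j$. So the series $\sum_{j\geq1}\gamma_j$ is locally finite on $D$, and there $\phi=\phi_1+\dbar\sum_{j\geq1}\gamma_j$.\qed

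\medskip
The converse is part of Proposition~\ref{Coincidence}. Applying Proposition~\ref{Comparison} to $D$ and to $\C P^n$, we conclude that ${\rm Ker}\,\cR_V$ is the image of
$$H^{(0,n-m-1)}(V,\om)\cong H^{n-m-1}(V,\om).$$
This space is finite-dimensional by the Cartan--Serre theorem, and (i) is proved.

\section{Images of $\cF_V$ and $\cR_V$.}\label{Images}

In this section we prove statements (ii) and (iii). We write $\cF[\mu]$ for the form \eqref{Fantappie} with an arbitrary $\mu\in\cO(G)'$. Since $\langle\xi\cdot z\rangle=\xi_0z_0(1-u\cdot w)$, we have
\begin{equation}\label{Affine}
\cF[\mu]=\mu(1)\,\frac{d\xi_0}{\xi_0}+\mu\big(d_w\log(1-u\cdot w)\big).
\end{equation}

\begin{proposition}\label{FImage}
The forms $\cF[\mu]$ with $\mu\in\cO(G)'$ and $\mu(1)=0$ are exactly the forms $dg$ with $g\in H^0(D^*)$. If $\cF[\mu]=dg$, then $P_k(\partial/\partial\xi)g=0$ is equivalent to $p_k\mu=0$.
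\end{proposition}

\noindent{\bf Proof.} Let $\mu(1)=0$. By \eqref{Affine}, the integral of $\cF[\mu]$ along a loop $w(t)$ in $D^*$ is $2\pi i\,\mu(N)$, where $N(u)$ is the winding number of $1-u\cdot w(t)$. The function $N$ is locally constant near $G$ and vanishes on $G$ by Proposition~\ref{Winding}. So all periods are zero, and $\cF[\mu]$ is exact.

Conversely, let $g\in H^0(D^*)$ have the Taylor series $\sum g_Iw^I$ at $0$. With $E=\sum w_j\,\partial/\partial w_j$, put
\begin{equation}\label{Inverse}
f=-\frac{E(E+1)\cdots(E+n-1)}{(n-1)!}\,g,\qquad\mu(h)=\int_{\Gamma_\Omega}h(u)f(w)\,\sigma ,
\end{equation}
where $\Omega\supset G$ is so small that $h$ is holomorphic near $\bar\Omega$. For $\Omega'\Subset\Omega$, the cycle $\Gamma_\Omega-\Gamma_{\Omega'}$ bounds the graph of $\eta$ over $\bar\Omega\setminus\Omega'$. So the integral does not depend on $\Omega$, and $\mu\in\cO(G)'$.

When $h$ is a polynomial, Proposition~\ref{Sphere} lets us replace $\Gamma_\Omega$ by $\Sigma$. Write \eqref{Leray} for $\Gamma=\Sigma$ and $h=u^I$, and expand in powers of $a$. This gives
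$$\int_\Sigma u^Iw^J\sigma=0\ \text{ for }J\neq I,\qquad\int_\Sigma u^Iw^I\sigma=\frac{(n-1)!\,I!}{(|I|+n-1)!}.$$
Since $Ew^I=|I|w^I$, we obtain $\mu(1)=0$ and
$$\mu(u^I)=-\frac{I!}{(|I|-1)!}\,g_I\ \text{ for }I\neq0 .$$
Hence, for small $w$,
$$\mu\big(\log(1-u\cdot w)\big)=-\sum_{I\neq0}\frac{(|I|-1)!}{I!}\,\mu(u^I)\,w^I=g(w)-g(0).$$
By \eqref{Affine}, $\cF[\mu]=dg$ near $0$, and so on the connected set $D^*$.

Finally, let $\cF[\mu]=dg$ and $l=\deg P_k$. Differentiating \eqref{Fantappie}, we get
$$P_k\left(\frac\partial{\partial\xi}\right)g=\frac{(-1)^{l-1}(l-1)!}{\xi_0^{\,l}}\ \mu\left(\frac{p_k(u)}{(1-u\cdot w)^l}\right).$$
By Proposition~\ref{FKernel}, this vanishes identically exactly when $p_k\mu=0$.\qed

\medskip
Together with \eqref{Quotient}, this proves the first equality in (ii). The next proposition gives the second.

\begin{proposition}\label{RImage}
If $\mu\in H^0(G,\cO_V)'$ vanishes on $H^0(\C P^n,\cO_V)$, then $\mu=\mu_\phi$ for some closed $\phi\in\cK^{n-1}(D)$.
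\end{proposition}

\noindent{\bf Proof.} Put $W_0=\C P^n$. By Proposition~\ref{Duality}(a), for each $j\geq0$ some $\nu_j\in\cK^n_c(W_j)$ represents $\mu$ on $H^0(W_j,\cO_V)$. The hypothesis allows us to take $\nu_0=0$. By the same proposition, $\nu_j-\nu_{j+1}=\dbar\beta_j$ with $\beta_j\in\cK^{n-1}_c(W_j)$.

The series $\phi=\sum_{j\geq0}\beta_j$ is locally finite on $D$. Outside $\overline W_{j+1}$ it equals the partial sum $\psi_j=\beta_0+\dots+\beta_j$, and $\dbar\psi_j=-\nu_{j+1}$ is supported in $W_{j+1}$. Hence $\phi$ is closed on $D$. For $h\in H^0(W_j,\cO_V)$ with $j\geq1$, integration by parts gives
$$\mu_\phi(h)=\int h\,\dbar\chi_j\wedge\psi_j=\int h\,\chi_j\,\nu_{j+1}=\mu(h).$$
As the $W_j$ form a basis of neighborhoods of $G$, we have $\mu_\phi=\mu$.\qed

\medskip
By Proposition~\ref{Comparison}, this $\phi$ is cohomologous to a closed residual current, which defines the same functional. Conversely, every $\mu_\phi$ vanishes on $H^0(\C P^n,\cO_V)$ by Proposition~\ref{Coincidence}. The second equality in (ii) now follows from \eqref{RF}.

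If $\dim H^0(V,\cO_V)=1$, the global sections of $\cO_V$ are the constants. The condition on $\mu$ in (ii) then reads $\mu(1)=0$, which says that $\cF_V[\mu]\in{\rm Image}\,\cF_V$. This proves (iii) and completes the proof of Theorem~\ref{Main}.\qed

\end{document}
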